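\documentclass[reqno,11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conditionA}{Condition}
\renewcommand{\theconditionA}{A\arabic{conditionA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sF}{\mathscr F}
\newcommand{\ee}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
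\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Invariant Radon measures of affine recursions]
{Classification and tails of the invariant Radon measures\\ of nonnegative affine stochastic recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all invariant Radon measures of the recursion $V_n=A_nV_{n-1}+B_n$ on $\R^d_+$, for bounded nonnegative coefficients with a fixed block triangular pattern and a non-arithmetic law. The law may be singular, and the top Lyapunov exponent $\lambda$ may have any sign. The extremal measures are parametrized by an explicit compact part of the zero set of a pressure function. Each is the distribution, under a tilted and possibly infinite measure, of a perpetuity plus a combination of Perron directions with independent power-law coefficients. For $\lambda\le0$ there is exactly one invariant measure up to a factor. For $\lambda>0$ and positive matrices there is at most one, and it satisfies Kesten's tail formula with a negative index. For $\lambda>0$ and reducible matrices there can be a continuum, each with its own tail exponents. The same description holds for all positive eigenmeasures of the chain.
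\end{abstract}

\maketitle

\section{Introduction}

Let $(A_n,B_n)_{n\ge1}$ be independent copies of a pair $(A,B)$ with law $\mu$, where $A$ is a $d\times d$ matrix and $B$ is a column vector, both with nonnegative entries. They drive the Markov chain
\[
V_n=A_nV_{n-1}+B_n
\]
on $\R^d_+=[0,\infty)^d$; see \cite{BDM16} for its many applications. A Radon measure $\nu$ on $\R^d_+$ is \emph{invariant} if
\begin{equation}\label{eq:inv}
\E\int f(Ax+B)\,\nu(dx)=\rho\int f\,d\nu\qquad\text{for all Borel } f\ge0
\end{equation}
holds with $\rho=1$. We ask which invariant measures exist and how they behave at infinity. The answer depends on the top Lyapunov exponent $\lambda=\lim_n n^{-1}\E\log\|A_1\cdots A_n\|$.

If $\lambda<0$, the chain has a unique stationary probability $\nu$. Under positivity, non-arithmeticity and moment conditions, Kesten \cite{Kes73} proved that for positive row vectors $y$ and $0<a<b$,
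\begin{equation}\label{eq:kesten}
\lim_{t\to\infty}t^{\alpha}\,\nu\{x: yx\in[ta,tb]\}=C(y)\,|a^{-\alpha}-b^{-\alpha}|,\qquad C(y)>0 .
\end{equation}
Here $\alpha$ is the positive root of the equation $\lim_n(\E\|A_1\cdots A_n\|^{\alpha})^{1/n}=1$.

If $\lambda=0$, the invariant measure is infinite. For $d=1$, its existence and uniqueness are due to Babillot, Bougerol and \'Elie \cite{BBE97}, and its $dx/x$ tail to Buraczewski \cite{Bur07}. For uniformly positive matrices, Brofferio, Peign\'e and Pham \cite{BPP21} proved existence and uniqueness, and compared the mass of annuli with a slowly varying function. Grama, Mentemeier and Xiao \cite{GMX26} then showed that this function is bounded. They also obtained two-sided directional estimates, which they interpret as the case $\alpha=0$ of \eqref{eq:kesten}. For strongly irreducible and proximal invertible matrices, existence and uniqueness were proved by Aoun, Brofferio and Peign\'e \cite{ABP24,ABP26}, as part of a broader program of classifying infinite stationary Radon measures.

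In all these works uniqueness comes from recurrence. This tool is lost in the \emph{expanding regime} $\lambda>0$, where the chain escapes to infinity. It is also lost for \emph{reducible} matrices with $\lambda=0$, where several critical directions can make the chain transient; compare \cite{PW21}. A transient chain may have no invariant measure, or a great many.

This paper gives the complete list, in all three regimes, for block triangular matrices whose nonzero entries are bounded away from $0$ and $\infty$. Suppose that there are $k$ diagonal blocks $A^1,\dots,A^k$, and put
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log\E\prod_{j=1}^k\|A_1^j\cdots A_n^j\|^{-\theta_j},\qquad\theta\in\R^k .
\end{equation}
Theorem \ref{thm:class} says that the extremal invariant measures correspond exactly to the zeros $\theta\ge0$ of $\Lambda$ at which $\nabla\Lambda$ satisfies an explicit finite list of linear inequalities. The measure attached to $\theta$ is the distribution of
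\begin{equation}\label{eq:intro}
\sum_{n\ge1}A_1\cdots A_{n-1}B_n+\sum_{j:\,\theta_j>0}r_j\,\xi_j .
\end{equation}
In this formula the sequence $(A_n,B_n)$ follows a tilted law, $\xi_j$ is a Perron direction generated by the $j$-th block, and the $r_j$ are independent with density $r^{\theta_j-1}$. When one of the inequalities is an equality, the tilted law is replaced by a $\sigma$-finite measure, which we prove to be unique. Theorem \ref{thm:tail} identifies the $\theta_j$ as tail exponents. Three consequences are the following (Corollary \ref{cor:main}); uniqueness is always meant up to a factor.
\begin{itemize}
\item If $\lambda\le0$, there is exactly one invariant measure, whether the chain is recurrent or not.
\item If $\lambda>0$ and the matrices are positive, there is at most one. It exists if and only if some product of the matrices contracts, and it then satisfies \eqref{eq:kesten} with the \emph{negative} root $\alpha$. Thus the scale $\alpha>0$, $\alpha=0$ of \cite{Kes73,GMX26} continues to $\alpha<0$.
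\item If $\lambda>0$, the matrices are block diagonal and some product contracts, there is a $(k-1)$-dimensional family of extremal invariant measures.
\end{itemize}

The closest earlier classifications that we know concern harmonic functions. They are the theorems of Choquet and Deny \cite{CD60} and Ney and Spitzer \cite{NS66} for abelian groups, of \'Elie \cite{Eli79} for spread-out walks on the affine group of the line, and of \cite{Don98,IRL10,DRTW22} for lattice walks killed outside a half-line, a quadrant or a cone. The last group of results is related by duality to the Lindley process, a max-plus analogue of the diagonal case of our chain. In our setting the matrices do not commute and $\mu$ may be purely atomic.

The proof follows a stationary trajectory into the remote past. This produces the decomposition \eqref{eq:intro}, and with it a hidden action of $\R^k$ which rescales the $r_j$. Inserting extra letters far in the past gives a convolution equation for this action, to which we apply the extremality argument of \cite{CD60}. The product form of the answer resembles that of the Babillot--Ledrappier measures classified by Sarig \cite{Sar04}. Uniqueness in the equality cases rests on a separation estimate in the spirit of Lawler \cite{Law96}, which we need only along a well-chosen sequence of times.

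We do not treat unbounded coefficients. At parameters where some tilted Lyapunov exponent vanishes, we determine the tails only up to a power of the logarithm; for $k=1$ and $\lambda=0$ the estimates of \cite{GMX26} are sharper.

Section \ref{sec:main} contains the assumptions and the statements. Section \ref{sec:prelim} gathers estimates on matrix products and tilted measures, and Section \ref{sec:proof} contains the proofs.

\section{Notation, assumptions and main results}\label{sec:main}

\subsection{Notation}
We write $|x|$ for the $\ell^1$ norm and $\|G\|$ for the associated operator norm. Inequalities between vectors or matrices are entrywise, and $0\cdot\infty=0$. The letter $y$ denotes a row vector with positive entries, $\one=(1,\dots,1)$, and
\[
H_\nu(y)=\int e^{-yx}\,\nu(dx).
\]
For $\rho>0$, let $\cM_\rho$ be the cone of Radon measures on $\R^d_+$ which satisfy \eqref{eq:inv}. Let $\cN_\rho=\{\nu\in\cM_\rho:H_\nu(\one)=1\}$.

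The coordinates are divided into $k$ nonempty \emph{classes}, labelled $1,\dots,k$, and the set of classes carries a partial order $\preceq$, with strict version $\prec$. The vector $x^j$ is obtained from $x$ by setting to zero the coordinates outside class $j$. The matrix $G^{ij}$ is obtained from $G$ by setting to zero all entries except those with row in class $i$ and column in class $j$. We put $G^j=G^{jj}$. For $w\in\R^k$, we write $e^w$ for multiplication by $e^{w_j}$ on class $j$, and also for the corresponding diagonal action on $\R^k$. We shall use the cone
\[
\cK=\{\beta\in\R^k_+:\ \beta_i\ge\beta_j\text{ whenever }i\prec j\}.
\]

Let $\Omega=(\supp\mu)^{\mathbb N}$, with shift $\sigma$ and natural filtration $(\sF_n)$. For $\omega=(g_1,g_2,\dots)$ we identify $g_n=(A_n,B_n)$ with the map $x\mapsto A_nx+B_n$, and set
\[
\Pi_n=A_1\cdots A_n,\qquad U_n=g_1\circ\cdots\circ g_n(0)=\sum_{l=1}^n\Pi_{l-1}B_l,\qquad U=\lim_nU_n\in[0,\infty]^d .
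\]
We say that $\mu$ \emph{has a contraction} if $\P(\|\Pi_n\|<1)>0$ for some $n$.

\subsection{Assumptions}
The first assumption is a block version of the Furstenberg--Kesten condition.

\begin{conditionA}\label{A1}
There is $\varkappa>1$ such that the following holds almost surely. The block $A^{ij}$ vanishes unless $i\preceq j$. The entries of the blocks with $i\preceq j$, and the entries of $B$, lie in $[1/\varkappa,\varkappa]$.
\end{conditionA}

Positive matrices correspond to $k=1$, block diagonal matrices to the trivial order, and full triangular matrices to $k=d$ with a total order. Let $\Gamma_\mu$ be the semigroup generated by the support of the law of $A$. For $G\in\Gamma_\mu$, let $\ell(G)\in\R^k$ be the vector of the logarithms of the spectral radii of $G^1,\dots,G^k$. The second assumption reduces to the usual non-arithmeticity condition when $k=1$.

\begin{conditionA}\label{A2}
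The vectors $\ell(G)$, $G\in\Gamma_\mu$, generate a dense subgroup of $\R^k$.
\end{conditionA}

Under \ref{A1} we have $\Pi_n^j=A_1^j\cdots A_n^j$. By Birkhoff's contraction theorem \cite{Bir57}, the cones $\Pi_n^j\R^d_+$ decrease exponentially fast to a half-line. Let $u_j(\omega)$ be its unit vector, and define $\varphi=(\varphi_1,\dots,\varphi_k)$ and $S_n=(S_n^1,\dots,S_n^k)$ by
\[
A_1^j\,u_j(\sigma\omega)=e^{\varphi_j(\omega)}u_j(\omega),\qquad S_n=\sum_{l<n}\varphi\circ\sigma^l .
\]
The vectors $\xi_{j,n}(\omega)=e^{-S_n^j(\omega)}\,\Pi_n\,u_j(\sigma^n\omega)$ increase with $n$ to a limit $\xi_j(\omega)\in[0,\infty]^d$. This limit is supported on the classes $i\preceq j$, and
\begin{equation}\label{eq:xi}
\xi_j^j=u_j,\qquad A_1\,\xi_j(\sigma\omega)=e^{\varphi_j(\omega)}\xi_j(\omega).
\end{equation}

For $\theta\in\R^k$, a $\sigma$-finite measure $\Q$ on $\Omega$ is \emph{$\theta$-conformal} if
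\begin{equation}\label{eq:conf}
\int f\,d\Q=\iint f(g\omega)\,e^{-\scal{\theta}{\varphi(g\omega)}-\Lambda(\theta)}\,\mu(dg)\,\Q(d\omega)\qquad\text{for all Borel }f\ge0 .
\end{equation}
By Lemma \ref{lem:tilt}, the function $\Lambda$ in \eqref{eq:Lambda} is analytic and strictly convex, and there is a $\theta$-conformal probability $\P_\theta$. Under $\P_\theta$, the Lyapunov exponent of the $j$-th block is
\[
\lambda_j(\theta)=-\partial_j\Lambda(\theta).
\]
We write $\boldsymbol\lambda(\theta)=(\lambda_j(\theta))_j$. One has $\lambda=\max_j\lambda_j(0)$.

\subsection{Main results}
Let $\Theta$ be the closed set of those $\theta\in\R^k_+$ which satisfy
\begin{equation}\label{eq:Theta}
\lambda_j(\theta)\le0\ \text{ for all }j,\qquad\qquad
\lambda_i(\theta)\le\lambda_j(\theta)\ \text{ whenever }i\prec j\text{ and }\theta_j>0 .
\end{equation}
We call $\theta\in\Theta$ \emph{regular} if all these inequalities are strict, and we put
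\[
\Theta_\rho=\{\theta\in\Theta:\Lambda(\theta)=\log\rho\}.
\]
For $\theta\in\R^k_+$, set
\[
D=|U|+\sum_{j:\,\theta_j>0}|\xi_j| .
\]
A measure on $\Omega$ is \emph{$\theta$-admissible} if it is nonzero, $\theta$-conformal, carried by $\{D<\infty\}$, and finite on $\{D\le R\}$ for every $R$. Finally, let $\eta_\theta$ be the product measure on $\R^k_+$ whose $j$-th factor is $r^{\theta_j-1}dr/\Gamma(\theta_j)$ if $\theta_j>0$, and $\delta_0$ if $\theta_j=0$.

\begin{theorem}\label{thm:class}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}
\item For every $\theta\in\Theta$ there is a $\theta$-admissible measure $\Q_\theta$, unique up to a factor. If $\theta$ is regular, it is proportional to $\P_\theta$.
\item The formula
\begin{equation}\label{eq:nutheta}
\int f\,d\nu_\theta=\iint f\Big(U(\omega)+\sum_jr_j\,\xi_j(\omega)\Big)\,\eta_\theta(dr)\,\Q_\theta(d\omega)
\end{equation}
defines an element of $\cM_\rho$ with $\rho=e^{\Lambda(\theta)}$. If the factor is chosen so that $H_{\nu_\theta}(\one)=1$, the map $\theta\mapsto\nu_\theta$ is vaguely continuous on $\Theta$.
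\item For every $\rho>0$, the set $\Theta_\rho$ is compact, possibly empty, and
\[
m\longmapsto\int\nu_\theta\,m(d\theta)
\]
is a bijection from the finite measures on $\Theta_\rho$ onto $\cM_\rho$.
\end{enumerate}
\end{theorem}

The parameter $\theta$ can be read from the behavior of $\nu_\theta$ at infinity.

\begin{theorem}\label{thm:tail}
Assume \ref{A1} and \ref{A2}, and let $\theta\in\Theta$.
\begin{enumerate}
\item For every $\beta\in\cK$ with positive entries there are $c,C,K>0$ such that, for large $t$,
\[
c\,t^{\scal{\theta}{\beta}}\le\nu_\theta\{x:|x^j|\le t^{\beta_j}\text{ for all }j\}\le C\,t^{\scal{\theta}{\beta}}(\log t)^K .
\]
\item Suppose that $\theta\ne0$ and that $\lambda_j(\theta)<0$ for all $j$. Then $t^{-|\theta|}\nu_\theta(t\,\cdot)$ converges vaguely on $\R^d_+$ to the image of $\Q_\theta\otimes\eta_\theta$ under $(\omega,r)\mapsto\sum_jr_j\xi_j(\omega)$. For $0<a<b$,
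\[
\lim_{t\to\infty}t^{-|\theta|}\,\nu_\theta\{x:yx\in[ta,tb]\}
=\frac{b^{|\theta|}-a^{|\theta|}}{\Gamma(1+|\theta|)}\int\prod_{j:\,\theta_j>0}(y\xi_j)^{-\theta_j}\,d\Q_\theta\ \in(0,\infty).
\]
\end{enumerate}
\end{theorem}

For $\rho=1$ we obtain the following picture.

\begin{corollary}\label{cor:main}
Assume \ref{A1} and \ref{A2}. A nonzero invariant Radon measure exists if and only if $\mu$ has a contraction. Moreover:
\begin{enumerate}
\item If $\lambda\le0$, such a measure exists and is a multiple of $\nu_0$.
\item Let $\lambda>0$ and $k=1$, and let $\mu$ have a contraction. Then the invariant measure is unique up to a factor. It satisfies \eqref{eq:kesten}, where $\alpha$ is the negative root of $\lim_n(\E\|\Pi_n\|^\alpha)^{1/n}=1$.
\item Let $\lambda>0$, let the order be trivial, and let $\mu$ have a contraction. Then $\Theta_1$ contains a nonempty open part of the hypersurface $\{\Lambda=0\}$.
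\item Let $\lambda=0$, and let $\mu_n\to\mu$ weakly, where the $\mu_n$ satisfy \ref{A1} with the same classes, order and $\varkappa$. If $\nu_n$ is invariant for $\mu_n$ and $H_{\nu_n}(\one)=1$, then $\nu_n\to\nu_0$ vaguely.
\end{enumerate}
\end{corollary}

By (4), the critical measure is the common limit of the invariant measures on the two sides of the transition.

For $d=1$ and $\lambda>0$, formula \eqref{eq:nutheta} is the convolution of $x_+^{\theta-1}dx$ with the stationary law of the recursion driven by $A^{-\theta}\mu$, where $\E A^{-\theta}=1$. This case shows that \ref{A2} cannot be dropped. Indeed, if $A\in\{1/2,2\}$, one may replace $\eta_\theta$ by any of the measures $\sum_{n\in\mathbb Z}2^{n\theta}\delta_{2^nr}$ with $1\le r<2$.

For a second example, let $d=k=2$ and let the diagonal entries be independent copies of a variable $a$ with $\E\log a>0$ and $\P(a<1)>0$. Let $\psi(s)=\log\E a^{-s}$, with minimum at $s_0>0$. Under \ref{A1} and \ref{A2}, for diagonal matrices $\Theta_1$ is the arc
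\[
\{\psi(\theta_1)+\psi(\theta_2)=0,\ \theta_1\ge s_0,\ \theta_2\ge s_0\}.
\]
A positive upper right entry, however small, removes the half $\theta_1<\theta_2$ of this arc. The endpoints of both arcs are not regular.

Other zero patterns, such as bidiagonal or companion matrices, are often covered by passing to a power.

\begin{corollary}\label{cor:power}
Suppose that the law of $g_1\circ\cdots\circ g_m$ satisfies \ref{A1} and \ref{A2} for some $m$, and that $|(Ax)^j|\ge c|x^j|$ almost surely, for some $c>0$, all $j$ and all $x\in\R_+^d$. Then the cone $\cM_\rho$ of $\mu$ equals the cone $\cM_{\rho^m}$ of that law.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Conditions \ref{A1} and \ref{A2} are in force from now on. The constants $c,C>0$ may change from line to line and never depend on $n$ or $\omega$. We write $f\asymp g$ for $cf\le g\le Cf$.

\subsection{Products of block triangular matrices}
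Let $s_n=(\log\|\Pi_n^j\|)_{1\le j\le k}$. Let $p_n(i)$ be the largest norm of a column of $\Pi_n$ in class $i$. For $v\in\R^k$ put
\[
\Delta_n(v)=\max_{l\le n}\max_j|s_l^j-lv_j| .
\]
These quantities are $\sF_n$-measurable.

\begin{lemma}\label{lem:prod}
\begin{enumerate}
\item For $n\ge1$, two entries of $\Pi_n$ in the same block are within a factor $\varkappa^4$ of each other. Consequently $s_n=S_n+O(1)$ and $s_{n+m}=s_n+s_m\circ\sigma^n+O(1)$.
\item For $n\ge0$ we have $|U_{n+1}-U_n|\asymp\|\Pi_n\|$ and
\[
|\xi_{j,n+1}-\xi_{j,n}|\asymp\sum_{i\prec j}\frac{p_n(i)}{\|\Pi_n^j\|}.
\]
\item For $n\geq1$, uniformly for $v$ in a bounded set,
\[
\Big|\log p_n(i)-n\max_{i'\preceq i}v_{i'}\Big|\le C\big(\Delta_n(v)+\log(n+1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the row index inside a class only affects the factor $A_1$, by a ratio at most $\varkappa^2$. Changing the column index affects only $A_n$ in the same way. This gives (1), since $e^{S_n^j}=|\Pi_n^ju_j\circ\sigma^n|$. Assertion (2) follows from (1), \ref{A1} and the identity
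\[
\xi_{j,n+1}-\xi_{j,n}=e^{-S_{n+1}^j}\,\Pi_n\sum_{i\prec j}A_{n+1}^{ij}\,u_j\circ\sigma^{n+1}.
\]

For (3), expand $\Pi_n=\prod_{l\le n}\sum_{i\preceq j}A_l^{ij}$. A nonzero term follows a nondecreasing sequence of classes, so there are at most $C(n+1)^k$ such terms. By (1), the logarithm of the norm of a term is, up to $O(1)$, the sum of the increments $s^{i'}_{l'}-s^{i'}_l$ over its stays $[l,l']$ in the successive classes $i'$. For a term ending in class $i$, this sum is at most $n\max_{i'\preceq i}v_{i'}+2k\Delta_n(v)$. The lower bound comes from the term which stays in the best class $i'\preceq i$ and moves to $i$ at the last step.
\end{proof}

\subsection{The tilted measures}
We write $\P_{\theta,n}$ for the law of $(g_1,\dots,g_n)$ under $\P_\theta$.

\begin{lemma}\label{lem:tilt}
The function $\Lambda$ is real analytic with positive definite Hessian, and for each $\theta\in\R^k$ there is a $\theta$-conformal probability $\P_\theta$. The following estimates hold locally uniformly in $\theta$.
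\begin{enumerate}
\item We have $\P_{\theta,n}\asymp e^{-\scal{\theta}{s_n}-n\Lambda(\theta)}\mu^{\otimes n}$. If $\Q$ is $\theta$-conformal and we identify $\omega$ with $((g_1,\dots,g_n),\sigma^n\omega)$, then
\begin{equation}\label{eq:QI}
\Q\asymp\P_{\theta,n}\otimes\Q .
\end{equation}
\item For $n\ge1$ and $t>0$,
\begin{equation}\label{eq:conc}
\P_\theta\big(\Delta_n(\boldsymbol\lambda(\theta))>t\sqrt n\big)\le Ce^{-t}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\varphi$ is H\"older continuous for the metric $\sum_n2^{-n}|g_n-g'_n|$. We use the Ruelle--Perron--Frobenius theorem for a compact alphabet with an a priori measure of full support \cite{LMMS15,CS16}. It states that the operator
\[
f\longmapsto\int e^{-\scal{\theta}{\varphi(g\,\cdot)}}f(g\,\cdot)\,\mu(dg)
\]
has, on H\"older functions, a simple and isolated positive leading eigenvalue, with a positive eigenfunction and an eigenprobability $\P_\theta$, and that this eigenvalue is analytic in $\theta$. Iterating the eigenvalue equation for $\P_\theta$ and using $S_n=s_n+O(1)$ shows that the eigenvalue is $e^{\Lambda(\theta)}$. Iterating \eqref{eq:conf} in the same way gives (1).

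The Hessian of $\Lambda$ is the asymptotic covariance of $S_n$. If it vanished on some $v\ne0$, then $\scal{v}{\varphi}$ would be a constant $c$ plus a continuous coboundary; see \cite[Chapter 4]{PP90}, where the argument uses only the spectral gap. At the periodic sequence generated by a word of length $m$ with linear part $G$, we have $S_m=\ell(G)$. Hence $\scal{v}{\ell(G)}\in c\mathbb Z$ for all $G\in\Gamma_\mu$, which contradicts \ref{A2}.

For (2), let $v$ be $\pm n^{-1/2}$ times a basis vector, and put $W_l=\scal{v}{s_l-l\boldsymbol\lambda(\theta)}$. By (1) and Taylor's formula, for $l\le n$,
\[
\E_\theta e^{W_l}\asymp\exp\big(l\,[\Lambda(\theta-v)-\Lambda(\theta)-\scal{v}{\boldsymbol\lambda(\theta)}]\big)\asymp1 .
\]
Decompose according to the first $l$ with $W_l>t$, and use \eqref{eq:QI} with $\Q=\P_\theta$. This yields $\E_\theta e^{W_n}\ge c\,e^t\,\P_\theta(\max_{l\le n}W_l>t)$, and \eqref{eq:conc} follows.
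\end{proof}

By \eqref{eq:conc} and the Borel--Cantelli lemma, $\Delta_n(\boldsymbol\lambda(\theta))=o(n)$ almost surely under $\P_\theta$. Lemma \ref{lem:prod} therefore shows that $\lambda=\max_j\lambda_j(0)$, and that
\begin{equation}\label{eq:regular}
\P_\theta\text{ is $\theta$-admissible for every regular }\theta\in\Theta .
\end{equation}

\subsection{A compactness estimate}

\begin{lemma}\label{lem:compact}
If $\mu$ has no contraction, then $\cM_\rho=\{0\}$ for all $\rho$. Otherwise, for $\rho$ in a compact subset of $(0,\infty)$ there are $C,K$ such that
\begin{equation}\label{eq:poly}
\nu\{|x|\le t\}\le C\,t^K\,\nu\{|x|\le C\},\qquad\nu\in\cM_\rho,\ t\ge1 .
\end{equation}
In this case $H_\nu$ is finite for $\nu\in\cM_\rho$, and $\cN_\rho$ is vaguely compact. If $\nu_n\in\cN_{\rho_n}$ and $\rho_n\to\rho>0$, then a subsequence converges to some $\nu\in\cN_\rho$, with $H_{\nu_n}\to H_\nu$ pointwise along it. Moreover $\Lambda(\theta)\to\infty$ as $\theta\to\infty$ in $\R^k_+$.
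\end{lemma}

\begin{proof}
Without a contraction we have $|U_n|\ge n/\varkappa$ almost surely. The $n$-th iterate of \eqref{eq:inv} then shows that $\nu$ vanishes on $\{|x|<n/\varkappa\}$, for every $n$.

Otherwise, choose $m$ such that $q=\P(\|\Pi_m\|<1/4)>0$, and let $R$ bound $|U_m|$. On this event $g_1\circ\cdots\circ g_m$ maps $\{|x|\le2t\}$ into $\{|x|\le t\}$ for $t\ge2R$. Hence $q\,\nu\{|x|\le2t\}\le\rho^m\nu\{|x|\le t\}$, which gives \eqref{eq:poly}. For $f$ continuous with compact support, $x\mapsto\E f(Ax+B)$ is continuous with compact support. So \eqref{eq:inv} passes to vague limits, and by \eqref{eq:poly} so do Laplace transforms. Finally, repeating the same event gives $m\Lambda(\theta)\ge\log q+|\theta|\log4$ on $\R^k_+$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The part of a trajectory that comes from infinity}
On $\widehat\Omega=\Omega\times\R^k_+$ define
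\[
X(\omega,r)=U(\omega)+\sum_jr_j\xi_j(\omega),\qquad
\widehat\sigma(\omega,r)=(\sigma\omega,e^{-\varphi(\omega)}r).
\]
By \eqref{eq:xi} we have $X=g_1(X\circ\widehat\sigma)$. The next lemma shows that every backward trajectory of the recursion has this form. It also describes the effect of inserting a word far in the past.

Let $\gamma\in\Omega_m:=(\supp\mu)^m$ be a word whose composed affine map is $x\mapsto Gx+B_\gamma$. For $n\geq1$ define $w(n,\gamma,\omega)\in\R^k$ by
\[
e^{w_j(n,\gamma,\omega)}=\frac{|\Pi_n^j\,G^j\,u_j(\sigma^n\omega)|}{|\Pi_n^j\,u_j(\sigma^n\omega)|}.
\]
By Lemma \ref{lem:prod}(1), with a constant independent of $m$,
\begin{equation}\label{eq:wG}
\big|w_j(n,\gamma,\omega)-\log\|G^j\|\big|\le C .
\end{equation}

\begin{lemma}\label{lem:traj}
Let $\omega\in\Omega$, and let $X_n\in\R^d_+$ satisfy $X_{n-1}=g_n(X_n)$ for all $n\ge1$. There is a unique $r\in\R^k_+$ such that $X_n=X(\widehat\sigma^n(\omega,r))$ for all $n\geq0$. Moreover $\Pi_nX_n^j\to r_j\xi_j$ for each $j$. For every $\gamma\in\Omega_m$, the points $X_n^\gamma=g_1\circ\cdots\circ g_n(GX_n+B_\gamma)$ satisfy $X_n^\gamma\ge c_mX_0$, where $c_m>0$ depends only on $m$, and
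\begin{equation}\label{eq:insert}
X_n^\gamma-X\big(\omega,e^{w(n,\gamma,\omega)}r\big)\longrightarrow0\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $I_n^j=B_n^j+\sum_{j'\succ j}A_n^{jj'}X_n$ be the input into class $j$, so that $X_{n-1}^j=A_n^jX_n+I_n^j$. The vectors $Z_n=\sum_{i\preceq j}X_n^i$ satisfy $Z_{n-1}\ge A_nZ_n+I_n^j$. Hence
\begin{equation}\label{eq:flux}
\sum_{n\ge1}\Pi_{n-1}I_n^j\le X_0\qquad\text{for every }j .
\end{equation}
In particular $\sum_n\|\Pi_n\|<\infty$.

The vectors $\Pi_n^jX_n$ decrease, and their limit lies on the half-line $\bigcap_n\Pi_n^j\R^d_+$. Call this limit $r_ju_j(\omega)$. For the trajectory shifted $n$ times, the corresponding coefficient is $e^{-S_n^j}r_j$. Iterating the relation $X_{l-1}^j=A_l^jX_l+I_l^j$ therefore gives
\begin{equation}\label{eq:split}
X_n^j=r_je^{-S_n^j}u_j(\sigma^n\omega)+R_n^j,\qquad
R_n^j=\sum_{l>n}A_{n+1}^j\cdots A_{l-1}^jI_l^j .
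\end{equation}
By \eqref{eq:flux}, $\Pi_nR_n^j\le\sum_{l>n}\Pi_{l-1}I_l^j\to0$. Thus $\Pi_nX_n^j=r_j\xi_{j,n}+o(1)$. Letting $n\to\infty$ in $X_0=U_n+\sum_j\Pi_nX_n^j$, we get $X_0=X(\omega,r)$. The same argument applies to the shifted trajectories. Uniqueness of $r$ holds because, by \eqref{eq:xi}, the finite vectors among the $\xi_j$ are linearly independent.

Now write
\[
X_n^\gamma=U_n+\Pi_nB_\gamma+\sum_{i\prec j}\Pi_nG^{ij}X_n+\sum_j\Pi_nG^jX_n .
\]
Since $G^jx\ge c_mx^j$ for $x\geq0$, we have $X_n^\gamma\ge c_mX_0$, after replacing $c_m$ by $\min(c_m,1)$. The term $\Pi_nB_\gamma$ tends to $0$. For $i\prec j$, condition \ref{A1} gives $A_nG^{ij}\le C\sum_{i'\preceq i}A_n^{i'j}$. Hence $\Pi_nG^{ij}X_n\le C\sum_{i'}\Pi_{n-1}I_n^{i'}$, which tends to $0$ by \eqref{eq:flux}.

In the last sum we substitute \eqref{eq:split}. By Lemma \ref{lem:prod}(1), $\Pi_nG^jR_n^j\le C\,\Pi_nR_n^j\to0$. Let $\omega_n^*$ be the sequence $\omega$ with $\gamma$ inserted after the $n$-th letter. The definitions give
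\[
e^{-S_n^j(\omega)}\,\Pi_nG^ju_j(\sigma^n\omega)=e^{w_j(n,\gamma,\omega)}\,\xi_{j,n}(\omega_n^*).
\]
It remains to check that $\xi_{j,n}(\omega_n^*)\to\xi_j(\omega)$ when $r_j>0$. In that case $\xi_j(\omega)$ is finite. For $l<n$, Lemma \ref{lem:prod}(2) shows that $|\xi_{j,l+1}-\xi_{j,l}|$ at $\omega_n^*$ is at most $C$ times its value at $\omega$. Each $\xi_{j,l}$ is continuous and $\omega_n^*\to\omega$, so dominated convergence applies.
\end{proof}

The map $(\omega,r)\mapsto(g_1,\widehat\sigma(\omega,r))$ is a bijection from $\widehat\Omega$ onto $\supp\mu\times\widehat\Omega$. Call a measure $\widehat\nu$ on $\widehat\Omega$ a \emph{$\rho$-lift} if its image under this bijection is $\rho^{-1}\mu\otimes\widehat\nu$, if $X$ is finite almost everywhere, and if $X_*\widehat\nu$ is a Radon measure.

\begin{lemma}\label{lem:lift}
The map $\widehat\nu\mapsto X_*\widehat\nu$ is a linear bijection from the $\rho$-lifts onto $\cM_\rho$. If $\nu$ is extremal in $\cM_\rho$, then every bounded $\widehat\sigma$-invariant function is constant $\widehat\nu$-almost everywhere.
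\end{lemma}

\begin{proof}
Put $X_n=X\circ\widehat\sigma^n$. Under a $\rho$-lift with image $\nu$,
\begin{equation}\label{eq:marg}
(g_1,\dots,g_n,X_n)\ \text{ has distribution }\ \rho^{-n}\mu^{\otimes n}\otimes\nu .
\end{equation}
For $n=1$ this shows that $\nu\in\cM_\rho$. By Lemma \ref{lem:traj}, the set $\{X<\infty\}$ is identified with the space of backward trajectories, so \eqref{eq:marg} determines $\widehat\nu$.

Conversely, let $\nu\in\cM_\rho$. The distributions \eqref{eq:marg} are consistent under $X_{n-1}=g_n(X_n)$, and they become finite after multiplication by $e^{-|X_0|}$. Kolmogorov's theorem gives a measure on backward trajectories, and it is a $\rho$-lift of $\nu$.

If $0\le F\le1$ is $\widehat\sigma$-invariant, then $F\widehat\nu$ and $(1-F)\widehat\nu$ are $\rho$-lifts. This proves the last assertion.
\end{proof}

For $w\in\R^k$, the map $(\omega,r)\mapsto(\omega,e^wr)$ commutes with $\widehat\sigma$ and changes $X$ by a bounded factor. It thus sends lifts to lifts, and defines a linear action $w\mapsto T_w$ of $\R^k$ on $\cM_\rho$. By dominated convergence, $T_w\nu$ depends continuously on $w$. Lemma \ref{lem:traj} and \eqref{eq:marg} also give
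\begin{equation}\label{eq:Tw}
H_{T_w\nu}(y)=\lim_{n\to\infty}\rho^{-n}\,\E\big[e^{-yU_n}H_\nu(y\Pi_ne^w)\big].
\end{equation}

\subsection{Extremal measures are homogeneous}

\begin{proposition}\label{prop:ext}
Let $\nu$ be an extreme point of $\cN_\rho$. Then $\widehat\nu=\Q\otimes\eta_\theta$ for some $\theta\in\Theta_\rho$ and some $\theta$-admissible measure $\Q$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a convolution equation.}
Let $\pi^\omega_{m,N}$ be the law of $(\gamma,w(n,\gamma,\omega))$, where $\gamma$ has law $\mu^{\otimes m}$ and $n$ is independent and uniform on $\{1,\dots,N\}$. By \eqref{eq:wG}, for each $m$ these probabilities live on a fixed compact set. By a diagonal argument we choose a sequence of values of $N$ along which $\pi^\omega_{m,N}(\psi)$ converges weak-$*$ in $L^\infty(\widehat\nu)$, for all $m$ and all continuous $\psi$. All limits in $N$ below are taken along this sequence.

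By Birkhoff's theorem, $w(n+1,\gamma,\omega)-w(n,\gamma,\sigma\omega)\to0$ uniformly. Since $\widehat\sigma_*\widehat\nu=\rho^{-1}\widehat\nu$, composition with $\widehat\sigma$ is weak-$*$ continuous. The limit of $\pi^\omega_{m,N}(\psi)$ is therefore $\widehat\sigma$-invariant, and so it is a constant $\pi_m(\psi)$ by Lemma \ref{lem:lift}. This defines a probability $\pi_m$ whose first marginal is $\mu^{\otimes m}$.

Let $\chi$ be continuous on $\Omega_m$. By \eqref{eq:marg} at times $n+m$ and $n$,
\[
\int e^{-yX}\chi(g_{n+1},\dots,g_{n+m})\,d\widehat\nu
=\rho^{-m}\iint e^{-yX_n^\gamma}\chi(\gamma)\,\mu^{\otimes m}(d\gamma)\,d\widehat\nu .
\]
We have the integrable bound $e^{-yX_n^\gamma}\le e^{-c_myX}$. So by \eqref{eq:insert} we may replace $X_n^\gamma$ by $X(\omega,e^{w(n,\gamma,\omega)}r)$, with an error that tends to $0$. The resulting integrand is continuous in $(\gamma,w)$ and dominated in the same way. A partition of unity approximates it by finite sums of products $\psi(\gamma,w)F(\omega,r)$ with $F\in L^1(\widehat\nu)$. Averaging over $n$, we obtain
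\begin{equation}\label{eq:conv}
\lim_N\frac1N\sum_{n=1}^N\int e^{-yX}\chi(g_{n+1},\dots,g_{n+m})\,d\widehat\nu
=\rho^{-m}\int\chi(\gamma)\,H_{T_w\nu}(y)\,\pi_m(d\gamma,dw).
\end{equation}
For $\chi=1$ this says that $\nu=\rho^{-m}\int T_w\nu\,d\pi_m$. By extremality, the integral of $T_w\nu$ over any ball of values of $w$ is a multiple of $\nu$. By continuity, $T_w\nu$ is a multiple of $\nu$ for every $w$ in the support of the second marginal of $\pi_m$.

\textbf{Step 2: homogeneity.}
Let $\gamma_0\in\Omega_m$ have linear part $G_0$, and let $\ee>0$. Suppose that $\sigma^n\omega$ starts with a word close to a high power of $\gamma_0$. Then $u_j(\sigma^n\omega)$ is close to the Perron vector of $G_0^j$. Hence there are nonempty open sets $O\subset\Omega_m$ and $O'\subset\Omega_l$, for some $l$, such that
\[
|w(n,\gamma,\omega)-\ell(G_0)|<\ee\qquad\text{if }\gamma\in O\text{ and }(g_{n+1},\dots,g_{n+l})\in O'.
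\]
Apply \eqref{eq:conv} with $l$ in place of $m$, with $y=\one$, and with a nonzero $\chi\ge0$ supported in $O'$. The right side is positive, so $O'$ occurs with positive mean frequency under $e^{-|X|}\widehat\nu$. It follows that $\pi_m\{|w-\ell(G_0)|\le\ee\}>0$.

The set of $w$ for which $T_w\nu$ is a multiple of $\nu$ is a closed subgroup, and we have just shown that it contains every $\ell(G_0)$. By \ref{A2} it is $\R^k$. Thus $T_w\nu=e^{-\scal{\theta}{w}}\nu$ for some $\theta\in\R^k$ and all $w$. By Lemma \ref{lem:lift}, the same relation holds for the lifts.

The set $J=\{j:r_j>0\}$ is $\widehat\sigma$-invariant, hence constant almost everywhere. Clearly $\theta_j=0$ for $j\notin J$. Let $E$ be a Borel subset of $\Omega$ on which $|U|+\sum_{j\in J}|\xi_j|$ is bounded. Then $\widehat\nu(E\times\cdot)$ is a measure on $(0,\infty)^J$ which is finite on bounded sets and transforms under dilations by the character $e^{-\scal{\theta}{w}}$. It is therefore a multiple of $\prod_{j\in J}r_j^{\theta_j-1}dr_j$. Finiteness near $r_j=0$ forces $\theta_j>0$ for $j\in J$.

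We conclude that $\widehat\nu=\Q\otimes\eta_\theta$, where $\Q$ is carried by $\{D<\infty\}$ and is finite on each $\{D\le R\}$. The lift property says that $\Q$ satisfies \eqref{eq:conf} with $\log\rho$ in place of $\Lambda(\theta)$.

\textbf{Step 3: the parameter lies in $\Theta_\rho$.}
By Steps 1 and 2, $\rho^{-m}e^{-\scal{\theta}{w}}\pi_m$ is a probability. Together with \eqref{eq:wG}, this gives $\rho^m\asymp\E e^{-\scal{\theta}{s_m}}$ uniformly in $m$. Hence $\log\rho=\Lambda(\theta)$, and $\Q$ is $\theta$-admissible. By Lemma \ref{lem:tilt}(1), the first marginal of this probability is at most $C\,\P_{\theta,m}$.

Take $y=\one$ and $\chi(\gamma)=m^{-1}\log\|G^j\|$ in \eqref{eq:conv}. By \eqref{eq:conc}, the right side tends to $\lambda_j(\theta)$ as $m\to\infty$. On the left side, the average of $\chi$ over $n$ is $S_N^j/N+O(1/m)+O(m/N)$. Therefore
\[
\lim_N\int\frac{S_N}{N}\,e^{-|X|}\,d\widehat\nu=\boldsymbol\lambda(\theta).
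\]
Since $D<\infty$ almost everywhere, Lemma \ref{lem:prod}(2) shows that $\sup_NS_N^j<\infty$ for all $j$. It also shows that $\sup_N(S_N^i-S_N^j)<\infty$ if $i\prec j$ and $\theta_j>0$. As $S_N/N$ is bounded, Fatou's lemma gives \eqref{eq:Theta}.
\end{proof}

\subsection{Uniqueness of the admissible measure}

\begin{proposition}\label{prop:unique}
Let $\theta\in\Theta$. Any two $\theta$-admissible measures are proportional. There is $K$ such that each of them satisfies $\Q(D\le t)=O((\log t)^K)$ as $t\to\infty$.
\end{proposition}

In this subsection $\theta\in\Theta$ is fixed, and we abbreviate $\lambda_j=\lambda_j(\theta)$ and $\Delta_n=\Delta_n(\boldsymbol\lambda(\theta))$. To treat $U$ in the same way as the $\xi_j$, we add a label $0$ above all classes, with $\xi_0=U$, $\xi_{0,n}=U_n$, $S_n^0=0$, $\|\Pi_n^0\|=1$ and $\lambda_0=0$. Put
\[
\cJ=\{(i,j):\ i\prec j,\text{ and }j=0\text{ or }\theta_j>0\}.
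\]
Then \eqref{eq:Theta} says that $\lambda_i\le\lambda_j$ on $\cJ$.

A \emph{weight} is a positive function $z$ on $\cJ$. It is \emph{monotone} if $z\le1$ and $z(i',j)\le z(i,j)$ whenever $i'\preceq i$. We set
\[
D[z]=\sum_{(i,j)\in\cJ}z(i,j)\,|\xi_j^i|,\qquad
z_n(i,j)=\frac{p_n(i)}{\|\Pi_n^j\|},\qquad N_n=\max_{\cJ}z_n .
\]
Note that $D\asymp D[1]$. The identity $\xi_j=\xi_{j,n}+e^{-S_n^j}\Pi_n\sum_{i\prec j}\xi_j^i\circ\sigma^n$ and Lemma \ref{lem:prod} give, for $n\ge1$,
\begin{align}
D(\omega)&\asymp\sum_{l<n}N_l(\omega)+D[z_n(\omega)](\sigma^n\omega),\label{eq:D1}\\
D[z]&\le C\sum_{l<n}N_l+C\,N_n\,D[z]\circ\sigma^n\qquad\text{for every monotone }z,\label{eq:D2}\\
N_{n+m}&\le C\,N_n\cdot N_m\circ\sigma^n .\label{eq:D3}
\end{align}
Monotonicity is used in \eqref{eq:D2} because $\Pi_n$ sends class $i$ only to classes $i'\preceq i$. The deterministic weight
\[
\bar z_n(i,j)=\exp\Big(n\max_{i'\preceq i}(\lambda_{i'}-\lambda_j)\Big)
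\]
is monotone, and Lemma \ref{lem:prod}(3) gives
\begin{equation}\label{eq:D4}
|\log z_n-\log\bar z_n|\le C\big(\Delta_n+\log(n+1)\big).
\end{equation}

\begin{lemma}\label{lem:push}
There are $C_0,c_0>0$ such that, for all large $m$, the event
\[
\cG_m=\{N_m\le e^{-2\sqrt m},\ \Delta_m\le C_0\sqrt m\}\in\sF_m
\]
satisfies $\P_\theta(\cG_m)\ge c_0$. On $\cG_m$ we have $\sum_{l\le m}N_l\le e^{C_1\sqrt m}$ for some constant $C_1$.
\end{lemma}

\begin{proof}
Fix a vector $b\in\R^k$ with $b_i\ge1$ for all $i$, and $b_i\ge b_j+1$ whenever $i\prec j$. Let $M>0$. The Hessian of $\Lambda$ is invertible, so for large $m$ there is $\theta'=\theta+O(M/\sqrt m)$ in $\R^k$ with $\boldsymbol\lambda(\theta')=\boldsymbol\lambda(\theta)-Mb/\sqrt m$.By \eqref{eq:conc}, the event $\{\Delta_m(\boldsymbol\lambda(\theta'))\le C_2\sqrt m\}$ has $\P_{\theta'}$-probability at least $1/2$, where $C_2$ does not depend on $M$. On this event, Lemma \ref{lem:prod}(3) gives
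\[
\log N_m\le-M\sqrt m+C\big(C_2\sqrt m+\log(m+1)\big).
\]
We fix $M$ so large that the right side is at most $-2\sqrt m$ for large $m$. On the same event $\Delta_m=O(\sqrt m)$, and hence
\[
\frac{d\P_{\theta,m}}{d\P_{\theta',m}}\asymp\exp\big(\scal{\theta'-\theta}{s_m}+m(\Lambda(\theta')-\Lambda(\theta))\big)
=\exp\big(\scal{\theta'-\theta}{s_m-m\boldsymbol\lambda(\theta)}+O(1)\big)\ge c .
\]
This proves the first assertion. The second follows from \eqref{eq:D4}.
\end{proof}

\begin{lemma}\label{lem:doubling}
There are $C,t_0$ and $K\ge1$ with the following property. For every $\theta$-admissible $\Q$ and every monotone $z$, the function $h_z(t)=\Q(D[z]\le e^t)$ is finite and satisfies
\[
h_z(st)\le C\,s^K\,h_z(t),\qquad s\ge1,\ t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Finiteness holds because $D[z]\ge c\,(\min z)\,D$. Let $\ee=1/(2C_1)$ and $m=\lceil\ee^2t^2\rceil$. Suppose that $\cG_m$ occurs and that $D[z]\circ\sigma^m\le e^{(1+\ee)t}$. Then \eqref{eq:D2} gives
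\[
D[z]\le Ce^{t/2}+Ce^{(1-\ee)t}\le e^t
\]
for large $t$. By \eqref{eq:QI} and Lemma \ref{lem:push}, $h_z(t)\ge c\,h_z((1+\ee)t)$. It remains to iterate.
\end{proof}

Taking $z=1$ proves the growth bound in Proposition \ref{prop:unique}. For uniqueness, we condition $\P_\theta$ on $D$ staying bounded up to time $n$. The next lemma shows that, for suitable $n$, the weight $z_n$ is then very small with a probability bounded below.

\begin{lemma}\label{lem:sep}
Let $R>0$, $\cS_n=\{\sum_{l\le n}N_l\le R\}$ and $q_n=\P_\theta(\cS_n)$. Suppose that $q_n\ge cn^{-K}$ for all $n\geq1$. Then there are $\ee,M,c,C>0$ such that, for infinitely many $n$,
\begin{equation}\label{eq:sep}
\E_\theta\big[(\Delta_n/\sqrt n)^K;\cS_n\big]\le Cq_n\qquad\text{and}\qquad\P_\theta(\cB_n)\ge cq_n ,
\end{equation}
where
\[
\cB_n=\Big\{\sum_{l\le n}N_l\le R+1,\ N_n\le e^{-\ee\sqrt n},\ \Delta_n\le M\sqrt n\Big\}.
\]
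\end{lemma}

\begin{proof}
Since $n^{K+1}q_n\to\infty$, there are infinitely many $n$ such that
\begin{equation}\label{eq:record}
q_l\le(n/l)^{K+1}q_n\qquad\text{for }1\le l\le n .
\end{equation}
We consider only large $n$ of this kind.

Let $n_p=\lfloor2^{-p}n\rfloor$ and $\Delta^{(p)}=\Delta_{n_p-n_{p+1}}\circ\sigma^{n_{p+1}}$, for those $p\geq 0$ with $n_{p+1}\ge1$. Then $\Delta_n\le\sum_p\Delta^{(p)}+C\log n$. By \eqref{eq:QI}, \eqref{eq:conc} and \eqref{eq:record},
\[
\P_\theta\big(\Delta^{(p)}>t\sqrt{n_p},\ \cS_n\big)\le C\,q_{n_{p+1}}e^{-t}\le C\,2^{p(K+1)}q_n\,e^{-t}.
\]
Under $\P_\theta(\,\cdot\mid\cS_n)$, the $L^K$ norm of $\Delta^{(p)}$ is therefore at most $C(p+1)\sqrt{n_p}$. Summing over $p$ gives the first bound in \eqref{eq:sep}. In particular there is $M_1$ with $\P_\theta(\cS_n,\ \Delta_n>M_1\sqrt n)\le q_n/4$.

Call a time interval $[l,l+m]$ \emph{favorable} if $\sigma^l\omega\in\cG_m$. By \eqref{eq:QI} and Lemma \ref{lem:push}, this has conditional probability at least some $c_1>0$ given $\sF_l$, for all large $m$. Let $m=\lfloor\ee_1n\rfloor$, and place $\lfloor1/(3\ee_1)\rfloor$ consecutive intervals of length $m$ inside $[n/2,n]$. By \eqref{eq:record}, the probability that $\cS_n$ occurs and none of them is favorable is at most
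\[
q_{\lceil n/2\rceil}(1-c_1)^{\lfloor1/(3\ee_1)\rfloor}\le q_n/4,
\]
once $\ee_1$ is fixed small enough. On $\cS_n$, at the right end $l$ of a favorable interval, \eqref{eq:D3} gives $N_l\le CRe^{-2\sqrt m}\le e^{-\sqrt m}$. So, with probability at least $q_n/2$, there is a time $l\le n$ at which
\[
\cS_l\text{ occurs},\qquad N_l\le e^{-\sqrt m},\qquad\Delta_l\le M_1\sqrt n .
\]

Stop at the first such $l$. Let $m'=\lfloor\ee_2n\rfloor$, and require the next $\lceil2/\ee_2\rceil$ intervals of length $m'$ to be favorable. These intervals cover $[l,n]$, and the requirement has conditional probability at least $c_1^{\lceil2/\ee_2\rceil}$. By \eqref{eq:D3}, the values of $N$ at their endpoints decrease. Consequently, for $l\le l'\le n$,
\[
N_{l'}\le Ce^{-\sqrt m+C_1\sqrt{m'}}\le e^{-\sqrt m/2},
\]
if $\ee_2$ is fixed small enough. Also $\Delta_n\le M_1\sqrt n+\lceil2/\ee_2\rceil(C_0\sqrt{m'}+C)$. Thus $\cB_n$ occurs, with $\ee=\sqrt{\ee_1}/3$ and a suitable $M$.
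\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
We first show that two admissible measures $\Q_1,\Q_2$ cannot be mutually singular. Let $\Q$ denote either of them; constants may now depend on $\Q_1$ and $\Q_2$. Choose $R_0$ such that both charge $\{D\le R_0\}$. By \eqref{eq:D1}, there is $R$ such that $D\le R_0$ implies both $\cS_n$ and $D[z_n(\omega)](\sigma^n\omega)\le R$, for all $n\ge1$. So \eqref{eq:QI} gives
\begin{equation}\label{eq:upper}
0<\Q(D\le R_0)\le C\int_{\cS_n}\Q\big(D[z_n(\omega)]\le R\big)\,\P_\theta(d\omega).
\end{equation}
Since $z_n\ge e^{-Cn}$, Lemma \ref{lem:doubling} bounds the integrand by $Cn^K$. Hence $q_n\ge cn^{-K}$, and Lemma \ref{lem:sep} applies.

Let $n$ be large and satisfy \eqref{eq:sep}. Consider the monotone weight $z=\min(1,e^{M'\sqrt n}\,\bar z_n)$. If the constant $M'$ is large enough, \eqref{eq:D4} shows that
\[
z_n\ge e^{-C(\Delta_n+\sqrt n)}z\quad\text{everywhere},\qquad\qquad z_n\le e^{-\ee\sqrt n}z\quad\text{on }\cB_n .
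\]
By the first inequality and Lemma \ref{lem:doubling}, the integrand in \eqref{eq:upper} is at most
\[
C\,(1+\Delta_n/\sqrt n)^K\,h_z(\ee\sqrt n).
\]
With \eqref{eq:sep}, this yields $h_z(\ee\sqrt n)\ge c/q_n$.

By the second inequality and \eqref{eq:D1}, there is a constant $R'$ such that $\cB_n$ and $D[z]\circ\sigma^n\le e^{\ee\sqrt n}$ together imply $D\le R'$. Using \eqref{eq:QI} again, we get for every $E\in\sF_n$
\[
\Q(E\cap\{D\le R'\})\ge c\,\P_\theta(E\cap\cB_n)\,h_z(\ee\sqrt n)\ge c\,\frac{\P_\theta(E\cap\cB_n)}{q_n}.
\]
This holds for $\Q_1$ and for $\Q_2$ with the same event $\cB_n$. By \eqref{eq:sep},
\[
\Q_1(E\cap\{D\le R'\})+\Q_2(E^c\cap\{D\le R'\})\ge c>0 .
\]
The constant does not depend on $n$, so the bound holds on the algebra $\bigcup_n\sF_n$. The two restricted measures are finite, so it extends to all Borel sets $E$. Hence $\Q_1$ and $\Q_2$ are not mutually singular.

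Now let $F=d\Q_1/d(\Q_1+\Q_2)$. By \eqref{eq:conf}, $F=F\circ\sigma$ almost everywhere. If $F$ were not constant, the restrictions of $\Q_1+\Q_2$ to $\{F>c\}$ and $\{F\le c\}$ would be mutually singular admissible measures for some $c$. So $F$ is constant, and $\Q_1$ is proportional to $\Q_2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:class} and \ref{thm:tail}}
Let $\Theta'$ be the set of those $\theta\in\Theta$ which have an admissible measure $\Q_\theta$. By \eqref{eq:regular} it contains the regular points. For $\theta\in\Theta'$, define $\nu_\theta$ by \eqref{eq:nutheta}. We first prove Theorem \ref{thm:tail} for $\theta\in\Theta'$, and then show that $\Theta'=\Theta$.

\begin{proof}[Proof of Theorem \ref{thm:tail} for $\theta\in\Theta'$]
(1) Fix $R$ with $\Q_\theta(D\le R)>0$. Suppose that $D\le R$ and that $r_j\le t^{\beta_j}/(2R)$ whenever $\theta_j>0$. The vector $\xi_j$ is supported on the classes $i\preceq j$, where $\beta_i\ge\beta_j$. Hence $|X^i|\le R+t^{\beta_i}/2$ for every $i$ and $t\geq1$. This gives the lower bound.

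Conversely, suppose that $|X^j|\le t^{\beta_j}$ for all $j$, and put $L=kt^{|\beta|}$. Then $r_j\le t^{\beta_j}$, $|U|\le L$ and $r_j|\xi_j|\le L$. If moreover $D>2^n(k+1)L$ with $n\ge0$, then $|\xi_j|\ge2^nL$ for some $j$ with $\theta_j>0$, and so $r_j\le2^{-n}$. We decompose dyadically according to the value of $D$ and use Proposition \ref{prop:unique}. The mass in question is then at most
\[
C\,t^{\scal{\theta}{\beta}}\sum_{n\ge0}2^{-cn}(n+\log t)^K\le C\,t^{\scal{\theta}{\beta}}(\log t)^K .
\]

(2) We claim that $P=\prod_{j:\,\theta_j>0}|\xi_j|^{-\theta_j}\le1$ is $\Q_\theta$-integrable. Consider the set $\{e^n<D\le e^{n+1}\}$, whose mass is $O(n^K)$. On the part where $|U|\le e^n/2$, we have $P\le Ce^{-cn}$.

On the remaining part, $\|\Pi_l\|\ge ce^n/(l+1)^2$ for some $l$. For large $n$ this forces $l\ge cn$. Since all $\lambda_j(\theta)$ are negative, Lemma \ref{lem:prod}(3) shows that it also forces $\Delta_l(\boldsymbol\lambda(\theta))\ge cl$. At the same time $D\circ\sigma^l\le e^{n+Cl}$ by \eqref{eq:D1}. By \eqref{eq:QI} and \eqref{eq:conc}, this part has mass at most $C\sum_{l\ge cn}e^{-c\sqrt l}(n+l)^K$. Both contributions are summable in $n$, which proves the claim.

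For $f$ continuous with compact support, a change of variables gives
\[
t^{-|\theta|}\int f(x/t)\,\nu_\theta(dx)=\iint f\Big(U/t+\sum_jr_j\xi_j\Big)\,d\eta_\theta\,d\Q_\theta .
\]
The inner integral is at most $CP$, so dominated convergence yields the vague limit. Similarly, Dirichlet's integral gives
\[
\nu_\theta\{x:yx\le t\}=\frac1{\Gamma(1+|\theta|)}\int(t-yU)_+^{|\theta|}\prod_{j:\,\theta_j>0}(y\xi_j)^{-\theta_j}\,d\Q_\theta .
\]
This function of $t$ is continuous, and the last formula of the theorem follows from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\textbf{Step 1: integral representation.}
Let $\theta\in\Theta'$. By Theorem \ref{thm:tail}(1), $\nu_\theta$ is a Radon measure. By \eqref{eq:conf}, $\Q_\theta\otimes\eta_\theta$ is an $e^{\Lambda(\theta)}$-lift. Thus $\nu_\theta\in\cM_{e^{\Lambda(\theta)}}$ and $T_w\nu_\theta=e^{-\scal{\theta}{w}}\nu_\theta$. We normalize so that $H_{\nu_\theta}(\one)=1$.

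By Propositions \ref{prop:ext} and \ref{prop:unique}, every extreme point of $\cN_\rho$ equals $\nu_\theta$ for some $\theta\in\Theta'\cap\Theta_\rho$. By \eqref{eq:Tw}, $\theta$ is a Borel function of the extreme point. The convex set $\cN_\rho$ is compact and metrizable, so Choquet's theorem \cite{Phe01} writes each $\nu\in\cM_\rho$ as $\int\nu_\theta\,m(d\theta)$, with $m$ a finite measure carried by $\Theta'\cap\Theta_\rho$. By \eqref{eq:marg}, the lift of a mixture is the mixture of the lifts. Hence
\begin{equation}\label{eq:laplace}
H_{T_w\nu}(\one)=\int e^{-\scal{\theta}{w}}\,m(d\theta),\qquad w\in\R^k .
\end{equation}
This determines $m$.

\textbf{Step 2: regular points are dense.}
Let $\theta\in\Theta$, and define
\[
\beta_i=\max\{-\lambda_j(\theta):\ j\succeq i,\ \theta_j>0\},
\]
with $\max\emptyset=0$. Then $\beta\in\cK$. By \eqref{eq:Theta}, $\partial_i\Lambda(\theta)\ge\beta_i$, with equality if $\theta_i>0$. By strict convexity,
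\begin{equation}\label{eq:argmin}
\theta\text{ is the unique minimum point of }\Lambda-\scal{\beta}{\cdot}\text{ on }\R^k_+ .
\end{equation}
Let $b$ be as in the proof of Lemma \ref{lem:push}. For small $\ee>0$, the convex function $\Lambda-\scal{\beta+\ee b}{\cdot}$ has a minimum point $\theta^\ee$ on $\R^k_+$, and $\theta^\ee\to\theta$ as $\ee\to0$. Optimality means that $-\lambda_i(\theta^\ee)\ge\beta_i+\ee b_i$, with equality if $\theta_i^\ee>0$. So $\theta^\ee$ is regular.

\textbf{Step 3: existence and continuity.}
Let $\theta^n\in\Theta'$ converge to $\theta\in\Theta$, and put $\rho=e^{\Lambda(\theta)}$. Since $\nu_{\theta^n}\ne0$, the law $\mu$ has a contraction. By Lemma \ref{lem:compact}, the sequence $(\nu_{\theta^n})$ is relatively compact. Let $\nu\in\cN_\rho$ be a limit point, and let $m$ be the probability which represents it in Step 1. We claim that $m=\delta_\theta$.

Take $\beta$ as in \eqref{eq:argmin}. We have
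\[
H_{\nu_{\theta^n}}(y)=\int e^{-yU}\prod_{j:\,\theta_j^n>0}(y\xi_j)^{-\theta_j^n}\,d\Q_{\theta^n}.
\]
Since $\beta\in\cK$, we have $ye^{-\beta}U\le yU$ and $ye^{-\beta}\xi_j\le e^{-\beta_j}y\xi_j$. Therefore $H_{\nu_{\theta^n}}(ye^{-\beta})\ge e^{\scal{\theta^n}{\beta}}H_{\nu_{\theta^n}}(y)$. In the limit,
\[
H_\nu(ye^{-\beta})\ge e^{\scal{\theta}{\beta}}H_\nu(y)\qquad\text{for all }y .
\]
We insert this in \eqref{eq:Tw} with $w=-\beta$, and use \eqref{eq:laplace}. This gives
\[
\int e^{\scal{\theta'}{\beta}}\,m(d\theta')\ge e^{\scal{\theta}{\beta}} .
\]
But $m$ is carried by $\{\theta'\in\R^k_+:\Lambda(\theta')=\Lambda(\theta)\}$. On this set, \eqref{eq:argmin} gives $\scal{\theta'}{\beta}<\scal{\theta}{\beta}$ unless $\theta'=\theta$. Hence $m=\delta_\theta$.

It follows that $\theta\in\Theta'$ and $\nu_{\theta^n}\to\nu_\theta$. By Step 2, $\Theta'=\Theta$, and $\theta\mapsto\nu_\theta$ is continuous. Together with Proposition \ref{prop:unique} and \eqref{eq:regular}, this proves (1) and (2).

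If $\Theta_\rho$ is not empty, then $\mu$ has a contraction, so $\Theta_\rho$ is compact by Lemma \ref{lem:compact}. Every finite measure on $\Theta_\rho$ then gives an element of $\cM_\rho$, and (3) follows from Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A contraction is necessary by Lemma \ref{lem:compact}. If $\lambda\le0$, then $\nabla\Lambda(0)\ge0$, so $0\in\Theta_1$. By strict convexity, $\Lambda>0$ on the rest of $\R^k_+$. Thus $\Theta_1=\{0\}$, which is (1).

Let $\lambda>0$, and let $\mu$ have a contraction. The convex set $F=\{\theta\in\R^k_+:\Lambda(\theta)\le0\}$ is compact by Lemma \ref{lem:compact}. It contains points with $\Lambda<0$, because $\partial_j\Lambda(0)<0$ for some $j$. Let $\theta$ maximize $\scal{b}{\cdot}$ on $F$, with $b$ as above. By the Kuhn--Tucker conditions, $\Lambda(\theta)=0$, and there is $c>0$ such that $\partial_i\Lambda(\theta)\ge cb_i$, with equality if $\theta_i>0$. So $\theta$ is a regular point of $\Theta_1$, and an invariant measure exists.

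If $k=1$, the zeros of $\Lambda$ are $0$ and this $\theta$, and $0\notin\Theta$. Theorem \ref{thm:tail}(2) then gives (2) with $\alpha=-\theta$.

For (3), maximize $\prod_j\theta_j$ on $F$ instead. At the maximum point, $\Lambda$ vanishes and all coordinates of $\theta$ and of $\nabla\Lambda(\theta)$ are positive. When the order is trivial, all nearby zeros of $\Lambda$ therefore lie in $\Theta_1$.

For (4), the event $\{\|\Pi_m\|<1/4\}$ is open. Hence \eqref{eq:poly} holds for $\mu_n$ with constants independent of $n$, for large $n$. As in Lemma \ref{lem:compact}, the sequence $(\nu_n)$ is relatively compact and its limit points lie in $\cN_1$. By (1), $\cN_1=\{\nu_0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $\cM$ be the cone $\cM_{\rho^m}$ of the law of $g_1\circ\cdots\circ g_m$. Clearly $\cM_\rho\subset\cM$. Let $\mathcal P\nu$ be $\rho^{-1}$ times the image of $\mu\otimes\nu$ under $(g,x)\mapsto g(x)$. By the assumption on $A$, the operator $\mathcal P$ preserves Radon measures. It maps $\cM$ linearly into itself, and $\mathcal P^m$ is the identity on $\cM$. So $\mathcal P$ permutes the extremal rays: $\mathcal P\nu_\theta=c_\theta\nu_{\theta'}$.

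The assumption on $A$ and Theorem \ref{thm:tail}(1) give $\scal{\theta'}{\beta}\le\scal{\theta}{\beta}$ for all $\beta\in\cK$ with positive entries. After $m$ steps we are back at $\theta$, so these inequalities are equalities. Since $\cK$ has nonempty interior, $\theta'=\theta$. Then $c_\theta^m=1$, so $c_\theta=1$, and $\mathcal P$ is the identity on $\cM$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP24} R. Aoun, S. Brofferio and M. Peign\'e, \emph{Recurrence of multidimensional affine recursions in the critical case}, arXiv:2408.03853 (2024).

\bibitem{ABP26} R. Aoun, S. Brofferio and M. Peign\'e, \emph{Local contraction of stochastic affine recursions of $\R^d$}, arXiv:2611.08806 (2026).

\bibitem{BBE97} M. Babillot, P. Bougerol and L. \'Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. 25 (1997), 478--493.

\bibitem{Bir57} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

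\bibitem{BPP21} S. Brofferio, M. Peign\'e and T. D. C. Pham, \emph{On the affine recursion on $\R^d_+$ in the critical case}, ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021); arXiv:2003.09380.

\bibitem{Bur07} D. Buraczewski, \emph{On invariant measures of stochastic recursions in a critical case}, Ann. Appl. Probab. 17 (2007), 1245--1272.

\bibitem{BDM16} D. Buraczewski, E. Damek and T. Mikosch, \emph{Stochastic Models with Power-Law Tails: The Equation $X=AX+B$}, Springer, 2016.

\bibitem{CD60} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.

\bibitem{CS16} L. Cioletti and E. A. Silva, \emph{Spectral properties of the Ruelle operator on the Walters class over compact spaces}, Nonlinearity 29 (2016), 2253--2278.

\bibitem{Don98} R. A. Doney, \emph{The Martin boundary and ratio limit theorems for killed random walks}, J. London Math. Soc. 58 (1998), 761--768.

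\bibitem{DRTW22} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, \emph{Martin boundary of random walks in convex cones}, Ann. H. Lebesgue 5 (2022), 559--609.

\bibitem{Eli79} L. \'Elie, \emph{Fonctions harmoniques positives sur le groupe affine}, in Probability Measures on Groups, Lecture Notes in Math. 706, Springer, 1979.

\bibitem{GMX26} I. Grama, S. Mentemeier and H. Xiao, \emph{On the tails of the invariant measure for multidimensional affine stochastic recursions in the critical case}, arXiv:2609.25944 (2026).

\bibitem{IRL10} I. Ignatiouk-Robert and C. Loree, \emph{Martin boundary of a killed random walk on a quadrant}, Ann. Probab. 38 (2010), 1106--1142.

\bibitem{Kes73} H. Kesten, \emph{Random difference equations and renewal theory for products of random matrices}, Acta Math. 131 (1973), 207--248.

\bibitem{Law96} G. F. Lawler, \emph{Hausdorff dimension of cut points for Brownian motion}, Electron. J. Probab. 1 (1996), paper no. 2.

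\bibitem{LMMS15} A. O. Lopes, J. K. Mengue, J. Mohr and R. R. Souza, \emph{Entropy and variational principle for one-dimensional lattice systems with a general a priori probability: positive and zero temperature}, Ergodic Theory Dynam. Systems 35 (2015), 1925--1961.

\bibitem{NS66} P. Ney and F. Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. 121 (1966), 116--132.

\bibitem{PP90} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PW21} M. Peign\'e and W. Woess, \emph{Recurrence of 2-dimensional queueing processes, and random walk exit times from the quadrant}, Ann. Appl. Probab. 31 (2021); arXiv:1909.00616.

\bibitem{Phe01} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

\bibitem{Sar04} O. Sarig, \emph{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. 157 (2004), 519--551.

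\end{thebibliography}

\end{document}
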